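\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CL}{\mathcal L}
\newcommand{\CG}{\mathcal G}
\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\avg}{avg}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic rigidity of actions by isometries]{From continuous to analytic conjugacy for actions of isometries on compact real analytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
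We study analytic actions of a finitely generated group which are conjugate, by a homeomorphism, to an action by isometries of a compact analytic manifold. For small perturbations, we obtain an analytic conjugacy from a Lipschitz one under a Bruno condition, and from a H\"older one under a Diophantine condition. If the closure of the group of isometries is transitive, continuity of a near-identity conjugacy is enough. If it is semisimple, any continuous conjugacy is enough and no arithmetic condition is needed. In the semisimple case we also prove a global theorem. For instance, any homeomorphism conjugating a dense group of rotations of $S^2$ to a group of analytic diffeomorphisms is analytic.
\end{abstract}

\maketitle

\section{Introduction and main results}

This article is concerned with the following question. A finitely generated group $G$ acts by isometries $\pi$ on a compact connected real analytic Riemannian manifold $M$ without boundary. A second action $\pi_0$, by analytic diffeomorphisms, is topologically conjugate to $\pi$. When is it analytically conjugate to $\pi$?

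For one diffeomorphism of the circle, the answer is due to Arnold \cite{Arn}, Herman \cite{Her} and Yoccoz \cite{Yoc}. For small perturbations of a rotation, the optimal condition on the rotation number is that of Bruno. Commuting diffeomorphisms of the circle and of tori were treated by Moser \cite{Mos} and Petkovi\'c \cite{Pet}. Dolgopyat--Krikorian \cite{DK} and DeWitt \cite{DeW} considered smooth perturbations of isometries which generate the isometry group of a sphere or of an isotropic manifold. They proved that perturbations with zero Lyapunov exponents are smoothly conjugate to isometries.

The problem on a general manifold was taken up by Stolovitch and Zhao. In \cite{SZ1} they obtain an analytic conjugacy for small perturbations under four assumptions: $G$ is finitely presented; a box operator $\square$, which involves both generators and relations, is Diophantine; $\dim\Ker\square<\infty$; and $\pi_0$ is ``formally conjugate'' to $\pi$ by $C^1$-small maps. In \cite{SZ2} they keep only the Diophantine condition on the generators and drop the assumption on $\Ker\square$. In exchange, the conjugating maps must be near the identity and controlled in $C^R$, with $R$ depending on the dimension and on the Diophantine exponent.

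We weaken both the arithmetic condition and the regularity of the given conjugacy. Let $K$ be the closure of $\pi(G)$ in the isometry group, $K^0$ its identity component, and $G^0=\pi^{-1}(K^0)$. The Bruno and Diophantine conditions, which involve only the generators, are given in Definition \ref{def-bruno}. Precise forms of the first two theorems are Theorems \ref{thmA} and \ref{thmB}.

\begin{thm}\label{intro1}
Let $\pi$ satisfy the Bruno condition. Any sufficiently small analytic perturbation of $\pi$ which is conjugate to $\pi$ by a Lipschitz homeomorphism, with a prescribed constant, is analytically conjugate to $\pi$. If $\pi$ is Diophantine, ``Lipschitz'' can be replaced by ``H\"older'', with any exponent, and even by any prescribed modulus of continuity which is $o(1/|\log u|)$ as $u\to0$.
\end{thm}

This contains the main theorem of \cite{SZ1} and the analytic case of the almost conjugacy theorem of \cite{SZ2}; see Section \ref{sec-examples}. In two large classes no modulus of continuity is needed.

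\begin{thm}\label{intro2}
Let $\pi_0$ be a sufficiently small analytic perturbation of $\pi$, conjugate to $\pi$ by a homeomorphism $h$. Then $\pi_0$ is analytically conjugate to $\pi$ in each of the following cases:
\begin{enumerate}
\item[(i)] $K^0$ is semisimple;
\item[(ii)] $K$ is transitive on $M$, $\pi|_{G^0}$ satisfies the Bruno condition, and $h$ is $C^0$-close to the identity.
\end{enumerate}
\end{thm}

By Yoccoz's theorem, the Bruno condition in (ii) cannot be weakened when $M$ is the circle. Our last result has no smallness assumption. It is false for the circle group.

\begin{thm}\label{thmC}
Assume that $K^0$ is semisimple. Then every analytic action $\pi_0$ which is topologically conjugate to $\pi$ preserves an analytic Riemannian metric. If moreover $K$ is transitive, every topological conjugacy between $\pi$ and $\pi_0$ is an analytic diffeomorphism.
\end{thm}

One would like to have Theorem \ref{intro2}(ii) without transitivity. We neither prove nor disprove this. When $K^0$ has a center of positive dimension and $K$ is not transitive, our result is Theorem \ref{intro1}, which needs a modulus of continuity.

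\medskip
\noindent{\it Idea of proof.} Theorems \ref{intro1} and \ref{intro2}(ii) come from a KAM scheme in which all gains are made on the real manifold. The three lines theorem carries them to a complex neighborhood, and the total loss of width is the Bruno integral. Interpolation between real and complex estimates is also used in \cite{SZ2}. The part of the perturbation which is not a coboundary is controlled by an energy inequality (Proposition \ref{energy}). It uses the conjugacy only through the uniform distance between the two actions, and it does not use the relations of $G$.

The semisimple case needs no KAM scheme. We combine Ghys's estimate for commutators of analytic maps near the identity \cite{Ghy} with the Solovay--Kitaev method of approximating elements of a semisimple group by commutators \cite{DN}; see also \cite[Appendix A]{Dol}. For Theorem \ref{thmC}, the first elements near the identity are produced by the pigeonhole principle and subexponential growth of derivatives, an idea we take from Hurtado--Kocsard--Rodr\'iguez Hertz \cite{HKR}. For non-discrete groups of circle diffeomorphisms, rigidity of conjugacies was studied by Eskif--Rebelo \cite{ER}.

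\medskip
\noindent{\it Plan of the paper.} Section \ref{sec-geom} sets up the complex neighborhoods and their estimates. Section \ref{sec-actions} gives the definitions, the precise statements and examples. Section \ref{sec-real} contains the estimates on the real manifold. Section \ref{sec-comm} treats semisimple groups, and Section \ref{sec-KAM} carries out the KAM scheme.

\section{Equivariant embedding and Grauert tubes}\label{sec-geom}

\subsection{Notation}
Finitely many eigenspaces of the Laplacian give an analytic embedding $M\subset\R^D$ in which $K$ acts by orthogonal matrices. Our statements do not depend on the choice of a $K$-invariant analytic metric, so we use the induced one. Let $\iota:M\to\R^D$ be the inclusion and $R$ the nearest point projection onto $M$. The map $R$ is analytic and equivariant near $M$, and $DR(x)$ is the orthogonal projection onto $T_xM$ for $x\in M$. For $F:M\to\R^D$ and $k\in K$ we set
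$$k^*F=k^{-1}F\circ k,\qquad \CP F=\int_Kk^*F\,dk,\qquad F^\top=DR\cdot F .$$
The operation $\top$ commutes with every $k^*$. The letters $c,C$ denote positive constants, and $\|\cdot\|$ is the norm of $L^2(M)$.

Let $M^\C\subset\C^D$ be a complexification of $M$. The {\it Grauert tubes} \cite{GS,LS} are the sets
$$M_r=\{\Exp_x(iv):x\in M,\ v\in T_xM,\ |v|<r\},\qquad 0<r\le r_* .$$
We take $r_*\le1$ so small that $(x,v)\mapsto\Exp_x(iv)$ is a diffeomorphism for $|v|<2r_*$, and that $R$ and the coefficients of the Laplacian extend holomorphically near $\overline{M_{r_*}}$. The tubes are $K$-invariant, and the points of $M^\C$ within $c\sigma$ of $M_{r-\sigma}$ lie in $M_r$. We write $|F|_0=\sup_M|F|$. We write $|F|_r$ for the supremum on $M_r$ of the holomorphic extension of $F$; a bound on $|F|_r$ includes the existence of this extension.

Put $d=\dim K$ and fix a bi-invariant metric on $K$. The Casimir operator acts on an irreducible representation $V$ by a scalar $|V|^2\ge0$. Weyl's law on $K$ gives
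\begin{equation}\label{weyl}
\sum_{|V|\le t}(\dim V)^2\le Ct^d,\qquad t\ge1 .
\end{equation}
Let $Q_t$ be the projection of $L^2(M,\R^D)$ onto the isotypic components with $|V|\le t$.

\begin{lemma}\label{analytic}
Assume that $|F|_r\le1$.
\begin{enumerate}
\item[(i)] $|F|_{r-\sigma}\le|F|_0^{\sigma}$ for $0<\sigma<r$.
\item[(ii)] For $t\ge1$ and $j\in\mathbb N$, with constants depending on $r$,
$$\|F\|_{H^j}\le C_j\,(t^j\|F\|+e^{-ct}),\qquad\|F-Q_tF\|\le Ce^{-ct}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A unit speed geodesic $\gamma$ extends holomorphically to the strip $|\mathrm{Im}\,\zeta|<r$ by $\gamma(a+ib)=\Exp_{\gamma(a)}(ib\gamma'(a))$. Every point of $M_{r-\sigma}$ is of the form $\gamma(ib)$ with $0\le b<r-\sigma$. Apply the three lines theorem to $F\circ\gamma$ and use $r\le1$.

(ii) Let $\mathcal D$ be the Laplacian or the Casimir operator. Both have order at most two and holomorphic coefficients. Cauchy's estimate on $l$ nested tubes gives $\|\mathcal D^lF\|\le(Cl)^{2l}$. Hence the spectral projection of $F$ on the eigenvalues larger than $t^2$ has norm at most $(Cl/t)^{2l}$. Taking $l\approx t/(eC)$ bounds this by $Ce^{-ct}$, and both estimates follow.
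\end{proof}

\subsection{Changes of coordinates}
Fix a finite symmetric generating set $S$ of $G$. We write $s$ for $\pi(s)$ when no confusion can arise. The {\it error} $p=(p_s)_{s\in S}$ of an analytic action $\pi_0$ is defined by
$$\pi_0(s)=s\circ f_s,\qquad f_s=\iota+p_s .$$
Norms of $p$ are maxima over $S$.

\begin{lemma}\label{conj}
Let $w$ be an analytic vector field on $M$, and assume that $|p|_r+|w|_r\le c\sigma$ with $0<\sigma<r$. Then $\phi=R\circ(\iota+w)$ is an analytic diffeomorphism of $M$, $|\phi-\iota|_r\le C|w|_r$, and $\phi(M_{r-\sigma})\subset M_r$. The error $p'$ of $\phi^{-1}\pi_0\phi$ satisfies $|p'|_{r-\sigma}\le C(|p|_r+|w|_r)$ and
\begin{equation}\label{lin}
|p'_s-(p_s+w-s^*w)|_0\le C\|w\|_{C^1}(\|p\|_{C^1}+\|w\|_{C^1}).
\end{equation}
\end{lemma}

\begin{proof}
By Cauchy's estimate, $\phi$ is $C^1$-close to the identity on $M_{r-\sigma/6}$. By the contraction principle in charts, $\phi^{-1}$ extends to $M_{r-\sigma/3}$ and moves points by at most $C|w|_r$. The bound on $|p'|_{r-\sigma}$ follows from $\iota+p_s'=(s^{-1}\phi^{-1}s)\circ f_s\circ\phi$. Since $w$ is tangent, we have $\phi=\iota+w+O(|w|^2)$ and $s^{-1}\phi^{-1}s=\iota-s^*w+O(\|w\|_{C^1}^2)$ on $M$. This gives \eqref{lin}.
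\end{proof}

We also use the classical averaging argument for close actions of a compact group; compare \cite{GK}.

\begin{lemma}\label{average}
Let $\rho$ be a continuous action on $M$ of a closed subgroup $H\subset K$, with $|\rho(k)-k|_r\le\beta\le cr$ for all $k\in H$. Then $\phi=R\circ\int_Hk^{-1}\rho(k)\,dk$ is an analytic diffeomorphism, $|\phi^{\pm1}-\iota|_{r/2}\le C\beta$, and $\phi\rho(k)\phi^{-1}=k$ for all $k\in H$.
\end{lemma}

\begin{proof}
Invariance of Haar measure and equivariance of $R$ give $\phi\rho(k)=k\phi$. Moreover $|\phi-\iota|_r\le C\beta$, so $\phi$ is inverted as in Lemma \ref{conj}.
\end{proof}

\section{Rigidity of group actions by isometries}\label{sec-actions}

\subsection{Small divisors}
Let $\fS$ be the set of non-trivial irreducible complex representations of $K$ which occur in $L^2(M,TM)\otimes\C$. Set
$$\CL=\avg_{s\in S}\,(1-s^*),$$
where $\avg$ is the arithmetic mean. Since $\pi(G)$ is dense in $K$, the operator $\CL$ is positive definite on each $V\in\fS$. Let $\mu(V)$ be its least eigenvalue there, and put
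$$\Omega(t)=\max\big(\{1\}\cup\{\mu(V)^{-1}:V\in\fS,\ |V|\le t\}\big).$$

\begin{defi}\label{def-bruno}
The action $\pi$ satisfies the {\bf Bruno condition} if
$$\int_1^\infty\frac{\log\Omega(t)}{t^2}\,dt<\infty .$$
It is {\bf Diophantine} if $\Omega(t)\le Ct^\tau$ for some $C,\tau$ and all $t\ge1$.
\end{defi}

Since $\Omega$ is non-decreasing, the Bruno condition implies $\log\Omega(t)=o(t)$.

\begin{lemma}\label{types}
\begin{enumerate}
\item[(i)] Let $\chi:M\to M$ be continuous, $K$-equivariant and onto. Every non-trivial irreducible representation which occurs in the sections of $\chi^*TM$ belongs to $\fS$.
\item[(ii)] Every $V\in\fS$ occurs in an eigenspace of the Hodge Laplacian on vector fields with eigenvalue at most $C(1+|V|)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The union $M_{\rm reg}$ of the principal orbits is open and dense, and $M_{\rm reg}/K$ is connected. Each principal orbit has a neighborhood $K/K_x\times B$, where $B$ is a ball with trivial action \cite[Chapters IV and VI]{Bre}. For an equivariant vector bundle $E$, the number $\dim\mathrm{Hom}_{K_x}(V,E_x\otimes\C)$ is therefore independent of $x\in M_{\rm reg}$. By Frobenius reciprocity, it is non-zero exactly when $V$ occurs in the sections of $E$.

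(i) The non-empty open set $\chi^{-1}(M_{\rm reg})$ contains a point $x\in M_{\rm reg}$. The groups $K_x\subset K_{\chi(x)}$ are conjugate, hence equal. So the above number is the same for $\chi^*TM$ and $TM$.

(ii) Take a section of type $V$ over $K/K_x$ and multiply it by a fixed cutoff function on $B$. This is a vector field $v$ of type $V$ with $\|v\|_{H^1}\le C(1+|V|)\|v\|$. Apply the min-max principle in the $V$-isotypic component.
\end{proof}

\subsection{Precise statement of the local theorems}
A {\it conjugacy} is a homeomorphism $h$ of $M$ with $\pi_0(g)\circ h=h\circ\pi(g)$ for all $g\in G$. It defines a continuous action of $K$,
$$\rho(k)=h\circ k\circ h^{-1},\qquad\text{with}\quad\rho(\pi(g))=\pi_0(g).$$
A {\it modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We call $h$ {\it $\omega$-continuous} if $|h(x)-h(x')|\le\omega(|x-x'|)$ for all $x,x'$. Nothing is required of $h^{-1}$ beyond continuity. Fix $0<r_0\le r_*$.

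\begin{thm}\label{thmA}
Let $\pi$ satisfy the Bruno condition, and let $\omega$ be a modulus such that
\begin{equation}\label{tradeoff}
\lim_{t\to\infty}\omega(1/t)\log\big(t\,\Omega(t)\big)=0 .
\end{equation}
There exists $\eps>0$ such that every analytic action $\pi_0$ with $|p|_{r_0}\le\eps$ which admits an $\omega$-continuous conjugacy is analytically conjugate to $\pi$.
\end{thm}

Condition \eqref{tradeoff} holds for $\omega(u)=Cu$ whenever $\pi$ satisfies the Bruno condition. It holds for $\omega(u)=o(1/|\log u|)$ when $\pi$ is Diophantine. Thus Theorem \ref{thmA} implies Theorem \ref{intro1}.

\begin{thm}\label{thmB}
\begin{enumerate}
\item[(i)] If $K^0$ is semisimple, there exists $\eps>0$ such that every analytic action with $|p|_{r_0}\le\eps$ which admits a conjugacy is analytically conjugate to $\pi$.
\item[(ii)] If $K$ is transitive and $\pi|_{G^0}$ satisfies the Bruno condition, there exist $\delta_0,\eps>0$ such that every analytic action with $|p|_{r_0}\le\eps$ which admits a conjugacy $h$ with $|h-\iota|_0\le\delta_0$ is analytically conjugate to $\pi$.
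\end{enumerate}
\end{thm}

In both theorems, the analytic conjugacy that we construct tends to the identity on a fixed tube as $|p|_{r_0}\to0$.

\subsection{Comparison with earlier results and examples}\label{sec-examples}

{\it The hypotheses of \cite{SZ1,SZ2}.} These papers use $d_0v=(v-\pi(s)_*v)_s$ and $\square=d_0d_0^*+d_1^*d_1$, where $d_1d_0=0$. Their Diophantine conditions imply that the non-zero eigenvalues of $d_0d_0^*$ on the eigenspace of the Hodge Laplacian with eigenvalue $\lambda^2$ are at least $c(1+\lambda)^{-\tau}$. Since $d_0^*d_0$ is a constant multiple of $\CL$, Lemma \ref{types}(ii) shows that $\pi$ is then Diophantine in our sense. Their formal or almost conjugacy provides diffeomorphisms $h_j$, uniformly $C^1$-close to the identity, with $h_j^{-1}\pi_0(s)h_j\to\pi(s)$. As noted in \cite{SZ2}, a subsequence converges to a Lipschitz conjugacy. So Theorem \ref{thmA} applies with $\omega(u)=2u$.

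If $K$ is connected and $\dim\Ker\square<\infty$, then $K$ is semisimple or transitive. Indeed, otherwise there are a non-zero homomorphism $\theta:G\to\R$ and an infinite-dimensional space of invariant vector fields $Z$, and all the cocycles $\theta Z$ lie in $\Ker\square$. For connected $K$, Theorem \ref{thmB} therefore shows that a near-identity topological conjugacy suffices under the other assumptions of \cite{SZ1}.

\smallskip
{\it The circle.} For an irrational rotation $R_\alpha$, the function $\Omega(t)$ is comparable to $\max_{0<j\le t}\mathrm{dist}(j\alpha,\Z)^{-2}$, and Definition \ref{def-bruno} is the usual Bruno condition. If it fails, there are analytic diffeomorphisms with rotation number $\alpha$, arbitrarily close to $R_\alpha$ on a fixed strip, which are not analytically linearizable \cite{Yoc}. Their normalized Denjoy conjugacies tend to the identity. So the condition in Theorem \ref{thmB}(ii) is sharp on the circle. We do not claim that it is necessary for each individual action; see \cite{AC} for tori of higher dimension.

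\smallskip
{\it An intransitive example.} On $\R^2/\Z^2$ let $\pi(1)(x,y)=(x+\alpha,y)$ and $\pi_0(1)(x,y)=(x+\alpha,\,y+\eps(1-\cos2\pi my))$. For small $\eps>0$, every iterate of $\pi_0(1)$ is within $1/m$ of the corresponding iterate of $\pi(1)$. The actions are not conjugate, since $\pi_0$ has wandering points. Thus a fixed bound on the distance between the two actions does not suffice in the intransitive case. In Theorem \ref{thmA} the modulus $\omega$ serves to make this distance smaller than the wavelength of the error.

\section{Estimates on the real manifold}\label{sec-real}

\subsection{Inverse of $\CL$}
For $t\ge1$, let $\CG_t$ act as $\CL^{-1}$ on the isotypic components with $V\in\fS$ and $|V|\le t$, and as zero on all the others. By Plancherel's formula on $K$ and \eqref{weyl},
\begin{equation}\label{green}
\CG_t=\int_K\kappa_t(k)\,k^*\,dk,\qquad\|\kappa_t\|_{L^1(K)}\le\|\kappa_t\|_{L^2(K)}\le Ct^d\,\Omega(t).
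\end{equation}
The kernel $\kappa_t$ is real, because $\fS$ is stable under complex conjugation. Hence $\CG_t$ maps vector fields to vector fields, and its norm for $|\cdot|_0$, $|\cdot|_r$ and $\|\cdot\|$ is at most $Ct^d\Omega(t)$. On maps whose non-trivial isotypic components have types in $\fS$, and in particular on vector fields,
\begin{equation}\label{inverse}
\CL\CG_t=\CG_t\CL=Q_t-\CP .
\end{equation}

We also need a Jackson kernel. This is a central probability density $j_t$ on $K$ which involves only representations with $|V|\le t$ and satisfies
\begin{equation}\label{jackson}
\int_Kj_t(k)\,|k-1|\,dk\le C/t,
\end{equation}
where $|k-1|$ is the Hilbert--Schmidt norm. To construct it, write $|k-1|=2\sqrt D\sin\vartheta$ with $0\le\vartheta\le\pi/2$. For odd $m$, the function $(\sin m\vartheta/\sin\vartheta)^{2d+2}$ is a polynomial in $\mathrm{tr}\,k$ of degree at most $(d+1)(m-1)$. So it involves only $|V|\le C(m-1)$. It is at most $C\min(m,|k-1|^{-1})^{2d+2}$, and it is at least $cm^{2d+2}$ when $|k-1|\le1/m$. Normalizing it, with $m\approx ct$, gives $j_t$.

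\subsection{Distance between the two actions}
When $\pi_0$ admits a conjugacy, we put
$$\delta=\sup_{k\in K}|\rho(k)-k|_0=\sup_{g\in G}|\pi_0(g)-\pi(g)|_0 .$$

\begin{prop}\label{distance}
Let $\omega$ be a modulus. If $\pi_0$ admits an $\omega$-continuous conjugacy and $|p|_0$ is small enough, depending on $\omega$, then
$$\delta\le C\omega(1/t)+Ct^d\,\Omega(t)\,|p|_0\qquad\text{for all }t\ge1 .$$
\end{prop}

\begin{proof}
Let $\ell(k)=|k^*h-h|_0$. Since $k^*h=k^{-1}\rho(k)h$ and $h$ is onto, $\ell(k)=|\rho(k)-k|_0$. Moreover
$$\ell(kk')\le\ell(k)+\ell(k'),\qquad\ell(s)\le|p|_0,\qquad\ell(k)\le C\omega(|k-1|).$$
As $\pi(G)$ is dense in $K$, it follows that $\delta\to0$ when $|p|_0\to0$, uniformly in $h$. The map $\chi=R\circ\CP h$ is then well defined, equivariant and within $C\delta$ of $h$. It is homotopic to $h$, so it has degree one modulo two and is onto.

Let $y(x)=DR(\chi(x))h(x)$. This is a section of $\chi^*TM$, and
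$$k^*y-y=DR(\chi)(k^*h-h).$$
The points $k^*h(x)$ and $h(x)$ of $M$ are both close to $\chi(x)$, so the chord joining them is almost tangent at $\chi(x)$. Therefore
$$\tfrac12\ell(k)\le|k^*y-y|_0\le\ell(k).$$
In particular $\delta\le4|y-\CP y|_0$ and $|\CL y|_0\le|p|_0$.

Put $y_t=\int j_t(k)\,k^*y\,dk$. From \eqref{jackson} and $\omega(u)\le(1+tu)\omega(1/t)$ we get $|y-y_t|_0\le C\omega(1/t)$. Since $j_t$ is central, $|\CL y_t|_0\le|p|_0$. By Lemma \ref{types}(i) and \eqref{inverse}, $y_t-\CP y=\CG_t\CL y_t$. We conclude with \eqref{green}.
\end{proof}

\subsection{Energy inequality}
To an error $p$ we associate
$$\bar p=\avg_{s\in S}p_s,\qquad b=(1-\CP)\,\bar p^{\top}.$$
The vector field $b$ will be reduced by changes of coordinates. The next inequality controls the whole of $p$ in terms of $b$.

\begin{prop}\label{energy}
If $\pi_0$ admits a conjugacy, $\delta\le1$ and $\|p\|_{C^1}\le c$, then
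$$\|p\|^2\le C\|p\|\big(\delta\|p\|_{H^1}+\delta^2\|p\|_{H^2}\big)+C\|b\|_{H^1}.$$
The constants depend only on $M$, $K$ and $S$.
\end{prop}

\begin{proof}
Let $\psi=\int_Kk^{-1}\rho(k)\,dk$ and $u=\psi-\iota$. Then $|u|_0\le\delta$. From $\psi\circ\pi_0(s)=s\psi$ we get $s^{-1}u\circ\pi_0(s)=u-p_s$. Let $J_s$ be the Jacobian of $\pi_0(s)$. A change of variables gives $\int|u|^2=\int|u-p_s|^2J_s$, that is,
$$\int_M|p_s|^2J_s=2\int_M\langle u,p_s\rangle J_s-\int_M|u|^2(J_s-1).$$
We have $J_s=1+\sum_i\langle\partial_{e_i}p_s,e_i\rangle+O(|Dp_s|^2)$, where $(e_i)$ is an orthonormal tangent frame. Average over $s$, and use $\|p\|_{H^1}^2\le C\|p\|\|p\|_{H^2}$. This yields
\begin{equation}\label{en1}
\|p\|^2\le C\big(\delta\|\bar p\|_{L^1}+\delta^2\|D\bar p\|_{L^1}\big)+C\|p\|\big(\delta\|p\|_{H^1}+\delta^2\|p\|_{H^2}\big).
\end{equation}
It remains to prove that $E=\bar p-b=(\bar p-\bar p^\top)+(\CP\bar p)^\top$ satisfies
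\begin{equation}\label{en2}
\|E\|_{L^1}\le C\|p\|\|p\|_{H^1},\qquad\|DE\|_{L^1}\le C\|p\|\|p\|_{H^2}.
\end{equation}

Taylor's formula applied to $R(\iota+p_s)=\iota+p_s$ shows that $p_s-p_s^\top$ is $O(|p_s|^2)$, with derivative $O(|p_s|^2+|p_s||Dp_s|)$. So $\bar p-\bar p^\top$ satisfies \eqref{en2}.

Next put $q_s=s^*p_{s^{-1}}$. The identity $\pi_0(s^{-1})\pi_0(s)=\mathrm{Id}$ reads $p_s+q_s\circ f_s=0$. Since $\CP q_s=\CP p_{s^{-1}}$ and $S$ is symmetric,
$$2\CP\bar p=\CP\avg_s\,(q_s-q_s\circ f_s).$$
Write $q_s-q_s\circ f_s=-\int_0^1\partial_a\big(q_s\circ R(\iota+ap_s)\big)\,da$. The maps $R(\iota+ap_s)$ are diffeomorphisms which are $C^1$-close to the identity. The Cauchy--Schwarz inequality then gives the bounds \eqref{en2} for $q_s-q_s\circ f_s$. Finally, $\CP$ and $\top$ are bounded on $L^1$ and on $W^{1,1}$.
\end{proof}

\section{Commutators -- Proof of Theorems \ref{thmC} and \ref{thmB}(i)}\label{sec-comm}

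In this section $H$ is a non-trivial compact connected semisimple Lie group, acting continuously on $M$ by $\rho$. Its Lie algebra is a sum of simple ideals, $\fh=\fh_1\oplus\dots\oplus\fh_m$. Fix an invariant scalar product and an orthonormal basis $E_1,\dots,E_q$ of $\fh$.

\subsection{Frames of small elements}
For $\eta\in(0,\infty)^m$ and $X=\sum X_i\in\fh$, write $\eta X=\sum\eta_iX_i$ and $|\eta|=\max\eta_i$. Products and powers of such $\eta$ are taken componentwise. The Baker--Campbell--Hausdorff formula holds separately in each ideal. Hence
\begin{align}
\prod_j\exp(\eta X^j)&=\exp\eta\Big(\sum_jX^j+O(|\eta|T^2)\Big)\quad\text{if }\sum_j|X^j|\le T\le c/|\eta|,\label{bch1}\\
[\exp\eta X,\exp\eta'X']&=\exp\eta\eta'\big([X,X']+O(|\eta|+|\eta'|)\big)\label{bch2}
\end{align}
for bounded $X,X'$ and small $|\eta|,|\eta'|$. The constants do not depend on the ratios of the $\eta_i$. An {\it $\eta$-frame} is a family $a_l=\exp(\eta Y_l)$, $1\le l\le q$, with $|Y_l-E_l|\le1/(2q)$. The $Y_l$ form a uniformly non-degenerate basis of $\fh$.

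Fix an analytic chart of $M$ whose image contains the ball of radius $2$, and let $B_r\subset\C^{\dim M}$ be the complex ball of radius $r\le1$. We say that $k\in H$ is {\it $(r,\beta)$-small} if $\rho(k)$ and $\rho(k)^{-1}$, read in the chart, extend holomorphically to $B_r$ and are within $\beta$ of the identity there. Two rules will be used; the second is from \cite{Ghy}.
\begin{enumerate}
\item[(P)] A product of $(r,\beta_i)$-small elements with $\beta=\sum\beta_i<r$ is $(r-\beta,\beta)$-small.
\item[(C)] If $k$ is $(r,\beta)$-small, $k'$ is $(r,\beta')$-small and $4(\beta+\beta')\le\sigma<r$, then $[k,k']$ is $(r-\sigma,4\beta\beta'/\sigma)$-small.
\end{enumerate}
The first is clear. For the second, write $f,g$ for the two maps. Then $[f,g]-\mathrm{Id}=(fg-gf)\circ(gf)^{-1}$, and on $B_{r-\sigma/2}$ the derivatives of $f-\mathrm{Id}$ and $g-\mathrm{Id}$ are at most $2\beta/\sigma$ and $2\beta'/\sigma$.

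\begin{prop}\label{frames}
There exists $c_*>0$, depending only on $\fh$, with the following property. Suppose that there is an $\eta$-frame of $(1,c_*)$-small elements with $|\eta|\le c_*$. Then for each $\beta>0$ there is a neighborhood of the identity in $H$, depending only on $\eta$ and $\beta$, all of whose elements are $(1/4,\beta)$-small.
\end{prop}

\begin{proof}
{\it Step 1: multiplying scales.} Let $Q$ be a large constant. Suppose given an $\eta$-frame and an $\eta'$-frame with $|\eta|,|\eta'|\le Q^{-2}$. For bounded $X$, write $QX=\sum n_lY_l+O(1)$ with integers $n_l=O(Q)$. By \eqref{bch1},
$$\prod_la_l^{n_l}=\exp Q\eta\,(X+O(1/Q)),$$
and the same holds for the second frame. Since $\fh=[\fh,\fh]$, we can write $E_l=\sum_{j=1}^q[E_j,X^{lj}]$. By \eqref{bch2} and \eqref{bch1}, a product of $q$ commutators of such words equals $\exp Q^2\eta\eta'(E_l+O(1/Q))$. We fix $Q$ so large that these products form a $Q^2\eta\eta'$-frame.

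{\it Step 2: frames at all scales.} Let $\theta=Q^2\eta$, and take $c_*$ so small that $|\theta|\le1/2$. Put $\eta^{(j)}=Q^{-2}\theta^j$. The given frame has level $1$. For $j\ge2$, we build an $\eta^{(j)}$-frame, of level $j$, by applying Step 1 to the levels $j_1=\lfloor j/2\rfloor$ and $j_2=\lceil j/2\rceil$.

Let $r_j=(1+1/j)/2$, so that $r_{j_1}\ge r_{j_2}\ge r_j+1/(6j)$. Apply (P), then (C) with $\sigma=1/(18j)$, then (P) again. We obtain a constant $C_1\ge1$, depending only on $\fh$, with this property: if the levels $j_1,j_2$ are $(r_{j_i},\beta_{j_i})$-small and $C_1j(\beta_{j_1}+\beta_{j_2})\le1$, then level $j$ is $(r_j,C_1j\beta_{j_1}\beta_{j_2})$-small. Take $c_*\le1/(18C_1)$. Since $j_1,j_2\ge j/3$, induction shows that level $j$ is $(r_j,\beta_j)$-small with
$$\beta_j=\frac{2^{-j}}{9C_1j}.$$

{\it Step 3: filling a neighborhood.} Let $\CU_j=\{\exp\eta^{(j)}X:|X|\le q+1\}$, and let $k=\exp\eta^{(j)}X\in\CU_j$. In the basis $(Y_l)$ of level $j+1$, write $\theta^{-1}X=\sum n_lY_l+X'$ with integers $n_l$ and $|X'|\le q$. Here $\sum|n_l|\le L$, where $L$ depends on $\theta$ but not on $j$. Let $w_{j+1}=\prod a_l^{n_l}$. By \eqref{bch1},
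$$w_{j+1}^{-1}k=\exp\eta^{(j+1)}\big(X'+O(|\eta^{(j+1)}|L^2)\big).$$
This lies in $\CU_{j+1}$ once $j$ is large, depending only on $\theta$. Iterating, we get $k=\lim_Jw_{j+1}\cdots w_J$. By (P), all these products are $(1/4,2^{-j}L)$-small for large $j$. By continuity of $\rho$ and Montel's theorem, so is $k$.
\end{proof}

\subsection{The local case}

\begin{prop}\label{local}
Let $H=[K^0,K^0]$. There exists $r_1>0$ such that for each $\beta>0$ there is $\eps>0$ with the following property. If $|p|_{r_0}\le\eps$ and $\pi_0$ admits a conjugacy, then $|\rho(k)-k|_{r_1}\le\beta$ for all $k\in H$.
\end{prop}

\begin{proof}
We may assume that $H$ is non-trivial. The group $\Gamma=\pi(G)\cap H$ contains the commutators of $\pi(G^0)$, so it is dense in $H$. For each fixed $\gamma\in\pi(G)$, we have $|\rho(\gamma)-\gamma|_{r_0/2}\to0$ as $\eps\to0$.

Choose finitely many charts whose complex balls of radius $2$ lie in $M_{r_0/2}$ and whose real balls of radius $1/8$ cover $M$. Holomorphic extensions to the balls $B_{1/4}$ then patch together on some tube $M_{2r_1}\subset M_{r_0/2}$. Fix $\eta$ with $|\eta|\le c_*$ and an $\eta$-frame in $\Gamma$ which is $(1,c_*/2)$-small in all these charts for the isometric action. For small $\eps$, it is $(1,c_*)$-small for $\rho$.

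We may assume that $\beta$ is small. Proposition \ref{frames} gives a neighborhood $\CU$ of the identity, independent of $\pi_0$, on which $|\rho(k)-k|_{2r_1}\le\beta/2$. Write $H=F\CU$ with $F\subset\Gamma$ finite. Decreasing $\eps$ so that $|\rho(\gamma)-\gamma|_{2r_1}\le\beta/2$ for $\gamma\in F$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
Here $[K^0,K^0]=K^0$. Write $K=FK^0$ with $F\subset\pi(G)$ finite. By Proposition \ref{local}, $\sup_{k\in K}|\rho(k)-k|_{r_1/2}\to0$ as $\eps\to0$. Apply Lemma \ref{average} to the group $K$.
\end{proof}

\subsection{The global case}
We return to a general $H$, and assume that a dense subgroup $\Gamma\subset H$ acts by analytic diffeomorphisms. For a finite symmetric set $\Sigma\subset\Gamma$ and $a\in\Sigma$, the map $F_a=\rho(a)\circ R$ is holomorphic near $M$ in $\C^D$. For a word $w$ in $\Sigma$, let $F_w$ be the corresponding composition.

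\begin{lemma}\label{subexp}
There are numbers $t_L=e^{-o(L)}$ such that, for all words $w$ of length at most $L$, the map $F_w$ is holomorphic on the $t_L$-neighborhood of $M$ in $\C^D$, with first and second derivatives bounded there by $e^{o(L)}$.
\end{lemma}

\begin{proof}
Let $D_L\ge1$ be the maximum on $M$ of $\|D\rho(w)\|$ over words of length at most $L$. This sequence is submultiplicative. Let $\lambda=\lim L^{-1}\log D_L$, and suppose that $\lambda>0$. Then $D_Le^{-3\lambda L/4}\to\infty$, so there are arbitrarily large $L$ such that
$$D_j\le D_Le^{-3\lambda(L-j)/4}\qquad\text{for all }j\le L .$$
Also $D_i\le Ce^{5\lambda i/4}$ for all $i$. For these $L$, the chain rule bounds the second derivative of every word of length at most $L$ by
$$C\sum_{j<L}D_{L-1-j}D_j^2\le C'D_L^2 .$$
Choose a word and a unit vector which realize $D_L$, and follow the corresponding geodesic for time $c/D_L$. By Taylor's formula, the images of its endpoints are at distance at least $c'>0$, independently of $L$. This contradicts the equicontinuity of $\rho(H)$. Hence $D_L=e^{o(L)}$.

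Now let $x\in M$ and $z\in\C^D$ with $|z-x|\le t$. Let $e_j$ be the difference between the images of $z$ and $x$ after $j$ letters. Linearizing along the orbit of $x$ gives $|e_j|\le D_Lt+CD_L\sum_{i<j}|e_i|^2$. If $t=c/(LD_L^2)$, induction yields $|e_j|\le2D_Lt\le2c$ for all $j\le L$. So $F_w$ is holomorphic and bounded on the $t$-neighborhood of $M$. Take $t_L=t/2$ and use Cauchy's estimates.
\end{proof}

\begin{prop}\label{global}
If a dense subgroup $\Gamma$ of $H$ acts by analytic diffeomorphisms, then all the maps $\rho(k)$, $k\in H$, extend holomorphically to a common tube, with a common bound.
\end{prop}

\begin{proof}
Let $X\in\fh$ have all its components of norm one. The span of $\Ad(H)X$ is an ideal with non-zero projection to each $\fh_i$, so it equals $\fh$. By density and compactness, there is a finite set $F\subset\Gamma$ such that, for every such $X$, each $E_l$ is a linear combination of the vectors $\Ad(\gamma)X$, $\gamma\in F$, with uniformly bounded coefficients. Rounding as in Step 1 above, we find a constant $Q'$ with the following property:

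\smallskip
\noindent$(*)$ If $g=\exp\eta X$ with $|\eta|$ small, there is a $Q'\eta$-frame made of words of bounded length in the elements $\gamma g^{\pm1}\gamma^{-1}$, $\gamma\in F$.

\smallskip
Every $g$ near the identity with $\Ad(g)|_{\fh_i}\ne\mathrm{Id}$ for all $i$ has this form. Fix $x\in M$. We look for such a $g$ whose conjugates are close to the identity near $x$.

The group $\Ad(\Gamma)|_{\fh_i}$ is dense in a compact simple group, so it is not virtually solvable. By the Tits alternative \cite{Tit}, there are $a_i,b_i\in\Gamma$ whose images in it freely generate a free group. Let $\Sigma$ consist of $F$, the $a_i$, the $b_i$ and their inverses. Regard $H$ as a group of matrices. To each of the $2^L$ positive words $w$ of length $L$ in $a_i,b_i$, attach the data
$$w\in H,\qquad F_{\gamma w\gamma^{-1}}(x),\qquad DF_{\gamma w\gamma^{-1}}(x)\qquad(\gamma\in F).$$
By Lemma \ref{subexp}, this is a point of norm $e^{o(L)}$ in a fixed space $\R^\nu$. Put $\kappa=1/(2\nu)$. For large $L$, two distinct words $w,w'$ have data within $Ce^{-\kappa L}$ of each other. Set $g_i=w^{-1}w'$. Then $g_i$ tends to the identity as $L\to\infty$, and $\Ad(g_i)|_{\fh_i}\ne\mathrm{Id}$.

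Let $\varrho=e^{-\kappa L/2}$, $v=\gamma w\gamma^{-1}$ and $v'=\gamma w'\gamma^{-1}$. By Taylor's formula and Lemma \ref{subexp}, on the complex ball of radius $C\varrho$ about $x$, for any fixed $C$, we have $|F_v-F_{v'}|\le e^{-\kappa L+o(L)}$. Both maps send this ball into the $e^{-\kappa L/2+o(L)}$-neighborhood of $F_v(x)\in M$. On that neighborhood $F_{v^{-1}}$ has Lipschitz constant $e^{o(L)}$. Consequently, for $z\in M^\C$ in the ball,
$$|F_{v^{-1}}F_{v'}(z)-z|\le e^{-\kappa L+o(L)}=o(\varrho).$$
The same holds with $v$ and $v'$ exchanged. Take a chart centered at $x$ and dilate it by $1/\varrho$. In this chart, every word of bounded length in the elements $\gamma g_i^{\pm1}\gamma^{-1}$ is $(1,o(1))$-small as $L\to\infty$.

Some product $g=g_1^{j_1}\cdots g_m^{j_m}$ with $0\le j_i\le m$ acts non-trivially on every ideal. Indeed, suppose that $u$ acts non-trivially on $\fh_l$ for $l<i$. There is no torsion of order at most $m$ near the identity. So, for each $l\le i$, at most one $j\in\{0,\dots,m\}$ makes $ug_i^j$ trivial on $\fh_l$, and some $j$ is left.

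For large $L$, property $(*)$ applied to $g$ gives a frame satisfying the hypotheses of Proposition \ref{frames}. Thus the maps $\rho(k)$, for $k$ near the identity, extend with a common bound to a complex neighborhood of $x$. By compactness of $M$, they extend to a common tube for all $k$ in some neighborhood $\CU$ of the identity. Finally, $H$ is covered by finitely many sets $\gamma\,\CU$ with $\gamma\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Apply Proposition \ref{global} to $H=K^0$ and $\Gamma=\pi(G^0)$; there is nothing to prove at this step if $K^0$ is trivial. Since $\pi(G)$ meets every component of $K$, all the maps $\rho(k)$, $k\in K$, extend to a common tube with a common bound. The average over $K$ of the pullbacks of the metric by $\rho(k)$ is therefore an analytic invariant metric.

Embedding $M$ by eigenfunctions of this metric makes $\rho$ a continuous linear representation of $K$, hence an analytic one. So $k\mapsto\rho(k)h(x_0)=h(kx_0)$ is analytic. If $K$ is transitive, the map $k\mapsto kx_0$ is an analytic submersion onto $M$, and $h$ is analytic. The same argument applies to $h^{-1}$.
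\end{proof}

\section{KAM scheme -- Proof of Theorems \ref{thmA} and \ref{thmB}(ii)}\label{sec-KAM}

Throughout this section $\pi$ satisfies the Bruno condition. We treat two cases together. An action is called {\it admissible} if it has a conjugacy $h$ satisfying the condition of the case under consideration:
\begin{enumerate}
\item[(A)] $h$ is $2\omega$-continuous, where $\omega$ satisfies \eqref{tradeoff};
\item[(B)] $K$ is connected and transitive, $|h-\iota|_0\le3\delta_0$, and $\rho(k)=k$ for all $k\in[K,K]$.
\end{enumerate}
The constant $\delta_0$ will depend only on $M$, $K$ and $S$.

\subsection{Parameters}
Let $c$ be the constant in the exponentials of Lemma \ref{analytic}(ii) for $r=r_0/2$, and fix $A\ge\max(1,5/c)$. For large $N$ put
$$t=AN,\qquad\Lambda=N\,\Omega(AN),\qquad\sigma(N)=\frac{(3d+7)\log\Lambda}{N}.$$
We write $X\preceq e^{-\beta N}$ if $X\le e^{-\beta N+o(N)}$ as $N\to\infty$, uniformly over the actions considered. The Bruno condition gives $\Lambda=e^{o(N)}$, so $\CG_t$ has norm $e^{o(N)}$. If $|F|_{r_0/2}\le1$ and $\beta\le5$, then Lemma \ref{analytic}(ii) and the Sobolev embedding give
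\begin{equation}\label{upgrade}
\|F-Q_tF\|\preceq e^{-5N},\qquad\|F\|\preceq e^{-\beta N}\ \Longrightarrow\ \|F\|_{C^2}\preceq e^{-\beta N}.
\end{equation}

\subsection{One KAM step}

\begin{prop}\label{step}
Let $N$ be large, $\sigma=\sigma(N)$ and $r_0/2+4\sigma\le r\le r_0$. Let $\pi_0$ be admissible, with
$$|p|_r\le1,\qquad|p|_0\le e^{-N}.$$
Then there is an analytic diffeomorphism $\phi$, with $|\phi-\iota|_{r-4\sigma}\le N^{-2}$ and $\phi(M_{r-4\sigma})\subset M_r$, such that the error $p'$ of $\phi^{-1}\pi_0\phi$ satisfies
$$|p'|_{r-4\sigma}\le1,\qquad|p'|_0\le e^{-3N/2}.$$
In case {\rm(B)}, $\phi$ commutes with $[K,K]$.
\end{prop}

\begin{proof}
We make three changes of coordinates. Start from $p^{(0)}=p$. For $i=0,1,2$, let $b^{(i)}$ be the vector field associated to $p^{(i)}$, and put
$$w^{(i)}=-\CG_tb^{(i)},\qquad\phi^{(i)}=R\circ(\iota+w^{(i)}).$$
Let $p^{(i+1)}$ be the error after conjugating by $\phi^{(i)}$. Finally set $\phi=\phi^{(0)}\phi^{(1)}\phi^{(2)}$ and $p'=p^{(3)}$.

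\smallskip
{\it Complex estimates.} By Lemma \ref{analytic}(i), $|p|_{r-\sigma}\le e^{-N\sigma}=\Lambda^{-3d-7}$. By \eqref{green} and Lemma \ref{conj}, each change of coordinates costs a width $\sigma$ and multiplies the bound by at most $C\Lambda^{d+1}$. Hence $p^{(i)}$, $b^{(i)}$ and $w^{(i)}$ are all $O(\Lambda^{-4})$ on $M_{r-(i+1)\sigma}$. As $\sigma\ge1/N$, Lemma \ref{conj} does apply at each stage. This proves the claims on $\phi$ and $|p'|_{r-4\sigma}$, and allows us to use \eqref{upgrade} below.

In case (B), the group $[K,K]$ is normal in $K$ and $\rho$ is standard on it. Therefore $f_s=s^{-1}\rho(s)$ commutes with $[K,K]$. It follows that $b^{(0)}$ and $w^{(0)}$ are $[K,K]$-invariant, and that $\phi^{(0)}$ commutes with $[K,K]$. The same holds at the next two stages.

\smallskip
{\it Reduction of $b$.} We claim that
\begin{equation}\label{ind}
\|p^{(i)}\|_{C^2}\preceq e^{-N},\qquad\|b^{(i)}\|_{C^2}\preceq e^{-(i+1)N},\qquad0\le i\le3 .
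\end{equation}
For $i=0$ this follows from \eqref{upgrade}. Assume it for some $i\le2$. Then $\|w^{(i)}\|_{C^1}\preceq e^{-(i+1)N}$, so the right side of \eqref{lin} is $\preceq e^{-(i+2)N}$. This gives the bound on $p^{(i+1)}$. Now average \eqref{lin} over $s$, take tangential parts, and apply $1-\CP$. Up to an error $\preceq e^{-(i+2)N}$, we find by \eqref{inverse} that $b^{(i+1)}$ equals
$$b^{(i)}+\CL w^{(i)}=(1-Q_t)b^{(i)}.$$
By \eqref{upgrade}, this proves \eqref{ind}.

From now on, $p$, $b$, $\rho$ and $\delta$ refer to the final action $\phi^{-1}\pi_0\phi$. Its conjugacy $\phi^{-1}h$ is $3\omega$-continuous in case (A), and within $4\delta_0$ of the identity in case (B). In both cases we will show that $\delta\le1$ and
\begin{equation}\label{absorb}
\delta\|p\|_{H^1}+\delta^2\|p\|_{H^2}\le\epsilon_*\|p\|+e^{-2N+o(N)},
\end{equation}
where $\epsilon_*$ is the inverse of twice the constant in Proposition \ref{energy}. That proposition and \eqref{ind} then give
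$$\|p\|^2\le e^{-2N+o(N)}\|p\|+e^{-4N+o(N)}.$$
So $\|p\|\preceq e^{-2N}$, and \eqref{upgrade} yields $|p|_0\le e^{-3N/2}$ for large $N$.

\smallskip
{\it Case (A).} Let $t_N$ be the largest integer with $(t_N\Omega(t_N))^{d+1}\le e^{N/2}$. Then $t_N\to\infty$. By maximality and \eqref{tradeoff},
$$\omega(1/t_N)\le2\,\omega\big(1/(t_N+1)\big)=o(1/N).$$
Proposition \ref{distance}, applied with $t_N$, gives $\delta=o(1/N)$. By Lemma \ref{analytic}(ii), $\|p\|_{H^j}\le C(N^j\|p\|+e^{-5N})$ for $j=1,2$. This proves \eqref{absorb}.

\smallskip
{\it Case (B).} From $\rho(k)=hkh^{-1}$ we get $\delta\le8\delta_0$. For $s,s'\in S$, the commutator $[s,s']$ lies in $[K,K]$, where $\rho$ is standard. Hence
$$(ss')^{-1}\rho(s)\rho(s')=(s's)^{-1}\rho(s')\rho(s),$$
which reads $(s'^*p_s)\circ f_{s'}+p_{s'}=(s^*p_{s'})\circ f_s+p_s$. By \eqref{ind},
$$|(s'^*-1)p_s-(s^*-1)p_{s'}|_0\preceq e^{-2N}.$$
Take tangential parts and average over $s'$. Since $(s^*-1)\bar p^\top=(s^*-1)b$, we obtain $\|\CL p_s^\top\|\preceq e^{-2N}$. Apply $\CG_t$, and use \eqref{inverse}, \eqref{upgrade} and $p_s-p_s^\top=O(|p_s|^2)$. This gives
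$$\|p_s-\CP p_s^\top\|_{C^2}\preceq e^{-2N}.$$
As $K$ is transitive, the invariant vector fields form a finite-dimensional space. So $\|\CP p_s^\top\|_{H^2}\le C\|p\|$, and $\|p\|_{H^2}\le C\|p\|+e^{-2N+o(N)}$, with $C$ depending only on $M$ and $K$. This proves \eqref{absorb} if $\delta_0$ is small enough.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $N_j=(3/2)^jN_0$ and $r_{j+1}=r_j-4\sigma(N_j)$, starting from $r_0$. Since $\Omega$ is non-decreasing,
$$\sum_{j\ge0}\sigma(N_j)\le C\int_{N_0}^\infty\frac{\log(u\,\Omega(Au))}{u^2}\,du .$$
By the Bruno condition, $r_j\ge r_0/2$ for all $j$ if $N_0$ is large. Put $\eps=e^{-N_0}$.

Apply Proposition \ref{step} successively with $(N_j,r_j)$. We obtain diffeomorphisms $\phi_j$ and actions $\pi_{j+1}=\Phi_j^{-1}\pi_0\Phi_j$, where $\Phi_j=\phi_0\circ\dots\circ\phi_j$. We have
$$|\Phi_j-\iota|_{r_0/2}\le\sum_iN_i^{-2}\le2N_0^{-2}.$$
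So the $\Phi_j$ are uniformly $C^1$-close to the identity on $M$. The conjugacy $\Phi_j^{-1}h$ therefore makes $\pi_{j+1}$ admissible, and the induction continues.

By Montel's theorem, a subsequence of $(\Phi_j)$ converges to a map $\Phi$ with $|\Phi-\iota|_{r_0/2}\le2N_0^{-2}$. This map is an analytic diffeomorphism of $M$. Since $\pi_j(s)\to\pi(s)$ uniformly on $M$, we get $\pi_0(s)\circ\Phi=\Phi\circ\pi(s)$ for all $s\in S$, and hence for all elements of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(ii)]
Assume first that $K$ is connected. By Proposition \ref{local} and Lemma \ref{average}, a near-identity analytic change of coordinates makes $\rho$ standard on $[K,K]$. The new error tends to zero with $\eps$ on a fixed smaller tube, and the new conjugacy is within $2\delta_0$ of the identity. We now run the iteration above on that tube, in case (B). Admissibility is preserved because each $\Phi_j$ commutes with $[K,K]$ and is close to the identity.

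In general, $G^0$ has finite index in $G$, so it is finitely generated. The group $K^0$ is transitive because $M$ is connected. By the connected case, a near-identity analytic change of coordinates makes $\pi_0=\pi$ on $G^0$. By density, $\rho(k)=k$ on $K^0$. Writing $K=FK^0$ with $F\subset\pi(G)$ finite, we see that $\rho(k)$ is close to $k$ on a fixed tube, uniformly in $k\in K$. Lemma \ref{average} completes the proof.
\end{proof}

\end{document}
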